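\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bz}{\mathbf{z}}

\title{A short proof of the discrete model for surface configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wawrykow proved that the ordered configuration space of $m$ points in an oriented surface of positive genus with at most one boundary component has the homotopy type of the discrete configuration space of an explicit square tiling.
We give a short, elementary proof, for the same tilings and the same range of $m$.
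It consists of two formulas, one that stretches the coordinates near the points and one that rounds the points toward the grid.
Together they give an $S_m$-equivariant strong deformation retraction, and they apply without change to cubes of any dimension glued by translations.
\end{abstract}

\section{Introduction}

We construct an explicit deformation retraction from the configuration space of a surface onto a finite cube complex.
Write $F_m(X)$ for the space of ordered $m$-tuples of distinct points in $X$.
If $X$ is a cell complex, its \emph{discrete configuration space} $DF_m(X)\subset F_m(X)$ is the union of the products $\sigma_1\times\cdots\times\sigma_m$ of pairwise disjoint closed cells.
Our goal is a simple proof of the following theorem, whose complexes we recall in Definition~\ref{surfaces}.

\begin{thm}[Wawrykow {\cite[Theorem 1.1]{Waw}}]\label{main}
Let $\Sigma_{g,b}$ denote the compact oriented surface of genus $g$ with $b$ boundary circles.
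For all $g\ge1$ and $1\le m\le n$ there are $S_m$-equivariant homotopy equivalences
\[
F_m(\Sigma_{g,0})\simeq DF_m\big(K_{g,0}(n)\big)
\qquad\text{and}\qquad
F_m(\Sigma_{g,1})\simeq DF_m\big(K^*_{g,1}(n)\big).
\]
\end{thm}

The complex $K_{g,0}(n)$ is made of $(n+1)\times(n+1)$ grids glued by translations, and this is the only feature of it that the retraction uses.
We therefore work with any \emph{translation complex} (Definition~\ref{translation}), and we treat a boundary circle as a puncture.

\begin{thm}\label{general}
Let $K$ be a translation complex of side $N$, let $P$ be a possibly empty set of its corners, and let $K_P$ be the union of the closed cells that miss $P$.
If $1\le m<N$, then there is an $S_m$-equivariant strong deformation retraction of $F_m(K\setminus P)$ onto $DF_m(K_P)$.
\end{thm}

\emph{Earlier work:}
Abrams \cite{Abr} showed that the discrete configuration space of a sufficiently subdivided graph has the correct homotopy type, and Prue and Scrimshaw \cite{PS} reduced the amount of subdivision required.
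In higher dimensions, An, Drummond-Cole, and Knudsen studied the limit over ever finer subdivisions and asked whether a finite subdivision is enough \cite[Section 2.2]{ADK}.
Wiltshire-Gordon \cite{WG} built finite models of a different kind for configurations in simplicial complexes.
The only earlier proof of Theorem~\ref{main} that we know of is the one in \cite{Waw}.

\subsection{Comparison with the proof by square configuration spaces}

Wawrykow's proof passes through configurations of unit squares.
Its first half, modeled on work of Plachta \cite{Pla}, thickens points to squares using affine Morse--Bott theory, contact graphs, and a flow patched together from lifts to polar coordinates.
Its second half, modeled on work of Alpert, Bauer, Kahle, MacPherson, and Spendlove \cite{ABKMS}, classifies the cells that lie partly in the space of squares and retracts them one at a time.

We keep this two-stage plan and replace each stage by a formula.
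In the setting of Theorem~\ref{general}, abbreviate
\[
F:=F_m(K\setminus P),\qquad D:=DF_m(K_P),
\]
let $d$ be the $l^\infty$ path metric on $K$, and for $\bz=(z_1,\dots,z_m)\in F$ put
\[
\theta(\bz):=\min\Big(\{1\}\cup\big\{\tfrac12d(z_i,z_j): i\ne j\big\}\cup\big\{d(z_i,p): 1\le i\le m,\ p\in P\big\}\Big).
\]
This is a truncated form of the tautological function of \cite{BBK,Pla,Waw}.
The inequality $\theta>\frac12$ says that the points are the centers of disjoint squares of side \emph{greater} than $1$ that avoid $P$.

\begin{thm}[Stretching]\label{stretch}
If $m<N$, there is an equivariant homotopy $F\times[0,1]\to F$ that starts at the identity, fixes $D$ pointwise, and ends with a map into $D\cup\{\theta>\frac12\}$.
\end{thm}

\begin{thm}[Rounding]\label{round}
There is an equivariant homotopy $\big(D\cup\{\theta>\frac12\}\big)\times[0,1]\to F$ that starts at the inclusion, fixes $D$ pointwise, and ends with a map into $D$.
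\end{thm}

Two observations make these theorems easy.
First, we can separate the points by reparametrizing each coordinate of the whole complex.
This is a problem in one variable, and the cone point of $K_{g,0}(n)$ plays no part in it.
Second, the hypothesis $m<N$ leaves room for squares slightly larger than unit squares, and the centers of such squares can all be rounded into $D$ at once.
So we never need the intermediate results on unit squares, \cite[Theorems 1.3 and 1.4]{Waw}.

Both formulas are familiar in other settings.
The first is reparametrization by a cumulative distribution function, as in histogram equalization.
The second is the usual collapse of a neighborhood onto a cubical subcomplex, and it takes the place of the cell-by-cell radial pushes of \cite{ABKMS}.
Our proofs use no result from the papers cited above.

\subsection{Outline}
Section~\ref{cubes} defines the complexes and describes $D$ in terms of distances.
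Section~\ref{squares} proves Theorem~\ref{stretch}.
Section~\ref{discrete} proves Theorem~\ref{round} and deduces Theorems~\ref{general} and~\ref{main}.
Section~\ref{remarks} discusses graphs, the bound on $m$, and higher dimensions.

\section{Cube Complexes}\label{cubes}

Fix integers $k\ge1$ and $N\ge2$.
For Theorem~\ref{main} it is enough to take $k=2$ and to let every block below be a square.

\begin{defn}\label{translation}
A \emph{block} is a copy of $[0,N]^k$ or of one of its faces.
A \emph{translation complex of side $N$} is a connected space $K$ obtained from finitely many disjoint blocks by identifying some pairs of their faces by translations of $\R^k$.
The images of the vertices of the blocks are the \emph{corners} of $K$.
The integer grid cuts the blocks into closed unit cubes of various dimensions.
Their images are the \emph{cells} of $K$, and the $0$-cells are its \emph{vertices}.
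\end{defn}

A translation between two faces of $[0,N]^k$ can alter a coordinate only by changing $0$ to $N$ or $N$ to $0$.
This has two consequences.
\begin{itemize}
\item[(A)] The coordinates descend to continuous maps $x_1,\dots,x_k:K\to\R/N\Z$.
As $N\ge2$, they separate the points of each unit cube, so each cell is an embedded cube.
\item[(B)] If $f_1,\dots,f_k$ are increasing piecewise linear homeomorphisms of $[0,N]$, then applying $f_1\times\cdots\times f_k$ in every block defines a piecewise linear homeomorphism of $K$ that fixes the corners.
It depends continuously on $f_1,\dots,f_k$ in the uniform topology.
\end{itemize}

\begin{defn}[{\cite[Section 2]{Waw}}]\label{surfaces}
Let $N=n+1$, and take copies $Q_i$ of $[0,N]^2$ indexed by $i\in\Z/(2g-1)\Z$.
Glue the right side of $Q_i$ to the left side of $Q_{i+1}$, and the bottom of $Q_i$ to the top of $Q_{2g-2-i}$, by translations.
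The resulting translation complex is $K_{g,0}(n)$.
It has a single corner $p$, and $K^*_{g,1}(n)$ is the union of the cells that miss $p$.
\end{defn}

There is only one corner because the gluings identify the lower left vertex of $Q_i$ with that of $Q_{i+2}$, and $2g-1$ is odd.
So the closed oriented surface $K_{g,0}(n)$ has Euler characteristic $1-2(2g-1)+(2g-1)=2-2g$ and is homeomorphic to $\Sigma_{g,0}$.

By a \emph{path} in $K$ we mean a finite concatenation of straight segments, each lying in a cell.
Its length is the sum of the $l^\infty$-lengths of these segments, and $d(w,w')$ is the infimum of the lengths of the paths from $w$ to $w'$.
This metric induces the topology of $K$, and each $x_a$ is $1$-Lipschitz.
(Near a cone point $d$ differs from the Chebyshev metric of \cite{Waw}; Theorem~\ref{main} involves neither.)
We write $c(w)$ for the smallest cell containing $w$.

\begin{lem}\label{carrier}
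If $d(w,w')<1$, then $c(w)$ and $c(w')$ share a vertex.
A vertex $v$ lies in $c(w)$ if and only if $d(w,v)<1$.
\end{lem}

\begin{proof}
Join $w$ to $w'$ by a path $\gamma$ of length less than $1$.
For each $a$, the arc $x_a(\gamma)$ has length less than $1$, so all its points are at distance less than $1$ from an integer $n_a\in\Z/N\Z$ nearest to its midpoint.
Hence, for every $u$ on $\gamma$, the cell $c(u)$ has exactly one vertex $v(u)$ with coordinates $(n_1,\dots,n_k)$.
For $u'$ close enough to $u$ we have $c(u)\subset c(u')$, and so $v(u')=v(u)$.
Thus $v(u)$ is constant along $\gamma$, which proves the first claim.

Taking $w'=v$ shows that $d(w,v)<1$ implies $v\in c(w)$.
Conversely, $w$ lies in the relative interior of the unit cube $c(w)$, so its distance to each vertex of that cube is less than $1$.
\end{proof}

To measure how far a configuration $\bz\in F$ is from lying in $D$, we set
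\[
\kappa(\bz):=\min\Big(\{1\}\cup\big\{\max\big(d(z_i,v),d(z_j,v)\big)\big\}\cup\big\{d(z_i,p)\big\}\Big),
\]
where $v$ runs over the vertices of $K$, $p$ runs over $P$, and $i,j$ run over $\{1,\dots,m\}$ with $j\neq i$.
Both $\theta$ and $\kappa$ are continuous and $S_m$-invariant.

\begin{lem}\label{gauge}
On $F$ we have $0<\theta\le\kappa\le1$.
Moreover $D=\{\kappa=1\}$, and $\theta\ge\frac12$ on $D$.
\end{lem}

\begin{proof}
The function $\theta$ is positive because the $z_i$ are distinct and avoid $P$, and $\theta\le\kappa$ is the triangle inequality.
Cells that meet share a vertex, so $\bz\in D$ exactly when no vertex lies in two of the cells $c(z_i)$ and no point of $P$ lies in any of them.
By Lemma~\ref{carrier}, this condition is equivalent to $\kappa(\bz)=1$, and it implies $d(z_i,z_j)\ge1$ for $i\ne j$ and $d(z_i,p)\ge1$ for $p\in P$.
\end{proof}

\section{Square Configuration Spaces}\label{squares}

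In this section we make room for a square around each point.
Each coordinate circle has length $N$, and we share this length equally among the $m$ points.
Accordingly, put
\[
R:=\frac{N}{2m}\qquad\text{and}\qquad \epsilon(\bz):=\min\big\{\theta(\bz),\tfrac12\big\}.
\]

\begin{lem}\label{expansion}
There is a continuous equivariant map $h:F\times[0,1)\to F$ such that $h(\bz,0)=\bz$ and
\[
\theta\big(h(\bz,t)\big)\ge\min\big\{1,\ (1-t)\epsilon(\bz)+tR\big\}.
\]
\end{lem}

\begin{proof}
Fix $\bz$ and $t$, and write $\epsilon=\epsilon(\bz)$.
Let $I_{a,i}\subset\R/N\Z$ be the closed arc of length $2\epsilon$ centered at $x_a(z_i)$.
For $1\le a\le k$ and $s\in[0,N]$ define
\begin{equation}\label{stretch formula}
f_a(s):=(1-t)s+\frac{tR}{\epsilon}\sum_{i=1}^m\int_0^s\mathbf{1}_{I_{a,i}}(u)\,du.
\end{equation}
Then $f_a(0)=0$ and $f_a(N)=(1-t)N+2mtR=N$.
The function $f_a$ is piecewise linear, with slope at least $1-t>0$ everywhere and slope at least
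\[
L:=1-t+\frac{tR}{\epsilon}
\]
over each of the arcs $I_{a,i}$.
By (B), the $f_a$ define a piecewise linear homeomorphism $H$ of $K$ that fixes $P$.
Set
\[
h(\bz,t):=\big(H(z_1),\dots,H(z_m)\big)\in F.
\]
Formula \eqref{stretch formula} is continuous in $(\bz,t,s)$, is symmetric in the $z_i$, and gives the identity when $t=0$.
So $h$ is continuous and equivariant, and $h(\bz,0)=\bz$.

Along a path of length $\epsilon$ with one end at $z_i$, every coordinate $x_a$ stays in $I_{a,i}$.
Hence $H$ takes such a path to a path of length at least $L\epsilon$.
Since $\epsilon\le\theta(\bz)$, any path from $z_i$ to $P$ begins with such a subpath, and any path from $z_i$ to $z_j$ with $j\ne i$ contains two non-overlapping ones, one at each end.
Every path in $K$ is the image of a path under $H$, so
\[
d\big(H(z_i),p\big)\ge L\epsilon\qquad\text{and}\qquad d\big(H(z_i),H(z_j)\big)\ge2L\epsilon
\]
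for $p\in P$ and $i\ne j$.
Finally, $L\epsilon=(1-t)\epsilon+tR$.
\end{proof}

It remains to choose a stopping time that vanishes on $D$.

\begin{proof}[Proof of Theorem~\ref{stretch}]
The hypothesis $m<N$ says that $R>\frac12$, so we may define a continuous invariant function on $F$ by
\[
T(\bz):=1-\kappa(\bz)\,\frac{R-\frac12}{R-\epsilon(\bz)}.
\]
It takes values in $[0,1)$ because $0<\kappa\le1$ and $\epsilon\le\frac12$.
Consider the homotopy $(\bz,t)\mapsto h\big(\bz,tT(\bz)\big)$.
On $D$, Lemma~\ref{gauge} gives $\kappa=1$ and $\epsilon=\frac12$, so $T=0$ and nothing moves.
Off $D$ we have $\kappa<1$, and therefore
\[
(1-T)\epsilon+TR=R-\kappa\big(R-\tfrac12\big)>\tfrac12.
\]
By Lemma~\ref{expansion}, the final configuration then satisfies $\theta>\frac12$.
\end{proof}

\section{Discrete Configuration Spaces}\label{discrete}

We now push the points away from the centers of their cells.
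For $\lambda\ge1$ define $r_\lambda:[0,1]\to[0,1]$ by dilating about $\frac12$ and truncating:
\begin{equation}\label{round formula}
r_\lambda(s):=\max\Big\{0,\ \min\big\{1,\ \tfrac12+\lambda\big(s-\tfrac12\big)\big\}\Big\}.
\end{equation}
Since $r_\lambda$ fixes $0$ and $1$, applying it to every coordinate of every cell gives a well-defined map $\rho_\lambda:K\to K$.
The point $\rho_\lambda(w)$ depends continuously on $(\lambda,w)$.
Each $\rho_\lambda$ fixes the vertices and sends each cell into itself, and \eqref{round formula} gives
\[
\rho_1=\mathrm{id}\qquad\text{and}\qquad\rho_\lambda\circ\rho_\mu=\rho_{\lambda\mu}.
\]

\begin{lem}\label{near}
If $v$ is a vertex of $c\big(\rho_\lambda(w)\big)$, then $d(w,v)<\frac12+\frac1{2\lambda}$.
\end{lem}

\begin{proof}
The cell $c\big(\rho_\lambda(w)\big)$ is a face of $c(w)$.
As $r_\lambda$ commutes with $s\mapsto1-s$, we may identify $c(w)$ with a cube $[0,1]^l$ in which $v$ is the origin.
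The smallest face containing $\rho_\lambda(w)$ contains the origin, so no coordinate of $\rho_\lambda(w)$ equals $1$.
By \eqref{round formula}, every coordinate of $w$ is less than $\frac12+\frac1{2\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round}]
By Lemma~\ref{gauge}, we have $\frac12<\kappa\le1$ on $D\cup\{\theta>\frac12\}$.
On this set define a continuous invariant function $\lambda=\lambda(\bz)\ge1$ by
\[
\frac12+\frac1{2\lambda}=\kappa(\bz),
\]
and for $t\in[0,1]$ put
\[
G(\bz,t):=\big(\rho_{\lambda^t}(z_1),\dots,\rho_{\lambda^t}(z_m)\big)\in K^m.
\]
The homotopy $G$ is equivariant and starts at the inclusion.
It fixes $D$ pointwise, since $\lambda=1$ there.

By Lemma~\ref{near}, every vertex of $c\big(\rho_\lambda(z_i)\big)$ is at distance less than $\kappa(\bz)$ from $z_i$.
By the definition of $\kappa$, no vertex is this close to two of the $z_i$, and no point of $P$ is this close to any of them.
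So the cells $c\big(\rho_\lambda(z_i)\big)$ are pairwise disjoint and miss $P$, which means that $G(\bz,1)\in D$.

Lastly, we check that $G(\bz,t)\in F$ for every $t$.
Applying $\rho_{\lambda^{1-t}}$ to each entry of $G(\bz,t)$ gives $G(\bz,1)$, and this map fixes $P$.
If two entries of $G(\bz,t)$ were equal, or if one lay in $P$, the same would be true of $G(\bz,1)$, which is impossible in $D$.
\end{proof}

The remaining two theorems follow.

\begin{proof}[Proof of Theorem~\ref{general}]
Run the homotopy of Theorem~\ref{stretch} and then that of Theorem~\ref{round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{general} to $K=K_{g,0}(n)$, whose side is $N=n+1>m$.
Taking $P=\emptyset$ gives the first equivalence.
Taking $P=\{p\}$ gives $F_m(K\setminus\{p\})\simeq DF_m\big(K^*_{g,1}(n)\big)$, and $K\setminus\{p\}$ is homeomorphic to the interior of $\Sigma_{g,1}$.
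Pushing inward along a collar gives a continuous family of self-embeddings $e_t$ of $\Sigma_{g,1}$, with $e_0=\mathrm{id}$ and with image in the interior for $t>0$.
Applying $e_t$ to each point of a configuration shows that the inclusion $F_m(\operatorname{int}\Sigma_{g,1})\subset F_m(\Sigma_{g,1})$ is an equivariant homotopy equivalence.
This gives the second equivalence.
\end{proof}

By equivariance, the same statements hold for unordered configurations.

\section{Remarks and Future Directions}\label{remarks}

\subsection{Graph Configuration Spaces}
A finite connected graph with every edge cut into $N$ pieces is a translation complex with $k=1$.
For such subdivisions and $N\ge m+1$, formulas \eqref{stretch formula} and \eqref{round formula} make the deformation retraction in Abrams's theorem \cite[Theorem 2.1]{Abr} explicit.
We do not recover the sharper conditions of \cite{PS}.

\subsection{Optimality}
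The hypothesis $m\le n$ in Theorem~\ref{main} cannot be replaced by $m\le n+1$.
The torus $K_{1,0}(1)$ has four vertices and eight edges.
Each edge misses exactly two vertices and two edges, and each square contains all four vertices.
So $DF_2\big(K_{1,0}(1)\big)$ has Euler characteristic $12-32+16=-4$, whereas $F_2(T^2)\cong T^2\times(T^2\setminus\{\mathrm{pt}\})$ has Euler characteristic $0$.
We do not claim that the bound is sharp for every $g$ and $n$.

\subsection{Higher Dimensions}
Wawrykow conjectured an analogue of Theorem~\ref{main} for pure cube complexes that are framed away from codimension two \cite[Conjecture 5.3]{Waw}.
With subdivisions indexed as for surfaces, so that $K(n)$ has each edge cut into $n+1$ pieces, Theorem~\ref{general} proves this for finite connected complexes whose cubes are glued by translations.
Since blocks may lie in different coordinate directions, the theorem also applies to spaces with no framing, such as the sphere and the non-orientable surfaces.
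Indeed, for simplicial complexes it answers the question of \cite{ADK} mentioned in the introduction.

\begin{cor}
For every finite connected simplicial complex $X$ and every $m\ge1$, there is a finite cubical subdivision $K$ of $X$ such that $DF_m(K)$ is an equivariant strong deformation retract of $F_m(X)$.
\end{cor}

\begin{proof}
Label the vertices of $X$ by $1,\dots,k$, put $N=m+1$, and let
\[
K:=\Big\{x\in[0,N]^k:\ \max_a x_a=N\ \text{ and }\ \{a:x_a>0\}\text{ spans a simplex of }X\Big\}.
\]
The map $x\mapsto x/\sum_a x_a$ is a homeomorphism from $K$ onto $X$, and the preimage of each simplex is a union of faces of $[0,N]^k$.
So $K$ is a translation complex of side $N$, with every gluing given by the zero translation, and its cells subdivide $X$.
Apply Theorem~\ref{general} with $P=\emptyset$.
\end{proof}

The stretching map relies on the global coordinates in (A), which need not exist when faces are glued by arbitrary isometries.

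\begin{question}
Does Theorem~\ref{general} hold, with the same bound $m<N$, for the $N$-fold subdivision of every finite cube complex?
\end{question}

\end{document}
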